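\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\name}[1]{\textsc{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ch}{ch}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\title[Prime Fano fourfolds with reductive group actions]{On Prime Fano
Fourfolds with an Action of $SL_2$ or of a 2-dimensional Torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the smooth complex \name{Fano} fourfolds of \name{Picard}
number 1 whose connected automorphism group is not solvable, and those
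whose automorphism group has rank at least two. Besides $\PP^4$, the
quadric and the quintic \name{del Pezzo} fourfold, only \name{Mukai}
fourfolds of genus 10 and a one-parameter family of genus 9 occur.

In particular, and in contrast to dimension 3, there is no example of
index one.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $X$ is a prime \name{Fano} fourfold, i.e.~a smooth complex
\name{Fano} variety of dimension 4 with $\Pic(X)=\ZZ L$, where $L$ is
ample. The index $\iota$ is defined by $-K_X=\iota L$. The fourfolds of
index 2 are called \name{Mukai} fourfolds; their genus $g$ is given by
$L^4=2g-2$.

The prime \name{Fano} threefolds with infinite automorphism group are
known, see \cite{KPS18}. Four of them admit a non-trivial $SL_2$-action,
among them the \name{Mukai}-\name{Umemura} threefold \cite{MU83}, which
has index one. In dimension 4 the varieties of index one are not
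classified, and it is an open problem to find all $X$ on which a
reductive group of positive dimension acts, see
\cite[question~1.1]{Lin26}. We solve it for all groups of dimension at
least two.

Let $Q^4$ be the smooth quadric and $W_5$ the quintic \name{del Pezzo}
fourfold. By \cite[thm.~1.3]{PZ18}, a \name{Mukai} fourfold of genus 10
has $\Aut^0\cong(\CC^*)^2$, with two exceptions $V_{18}^s$ and
$V_{18}^a$, for which this group is $GL_2$ and $\CC\times\CC^*$,
respectively.

\begin{thm}\label{thm:SL2}
The group $\Aut^0(X)$ is non-solvable if and only if $X$ is isomorphic
to $\PP^4$, $Q^4$, $W_5$, $V_{18}^s$, or to a member of the
one-parameter family of \name{Mukai} fourfolds of genus 9 described in
example~\ref{ex:genus9}.
\end{thm}

\begin{thm}\label{thm:torus}
The group $\Aut^0(X)$ contains a 2-dimensional torus if and only if $X$
is isomorphic to $\PP^4$, $Q^4$, $W_5$, or to a \name{Mukai} fourfold of
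genus 10 other than $V_{18}^a$.
\end{thm}

\begin{cor}
If $X$ has index one, then $\Aut^0(X)$ is solvable of rank at most one.
If a reductive group acts on $X$ with an open orbit, then $X$ is
$\PP^4$, $Q^4$, $W_5$ or $V_{18}^s$.
\end{cor}

The closest earlier result is due to \name{Godinho}, \name{Lindsay} and
\name{Sabatini} \cite{GLS24}. Working in the symplectic category and
with the help of a computer, they show that a 2-dimensional torus with
exactly six fixed points has the same isotropy data as on $Q^4$, $W_5$
or a fourfold of genus 10. They also treat isolated fixed points in
index 2 under a positivity hypothesis. Theorem~\ref{thm:torus} needs no
assumption on the fixed points or on the index. Tori of dimension at
least 3 are covered by \cite{GH26}. \name{Lindsay} studied
$\CC^*$-actions which are semi-free \cite{Lin25} or fix a component of
dimension at least two \cite{Lin26}. General $\CC^*$-actions are not
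classified here.

Section~\ref{sec:BB} collects the consequences of \name{Picard} number 1
for one-parameter groups. In sections~\ref{sec:SL2} and \ref{sec:torus},
which are independent of each other, we compute the index and the degree
of $X$. The varieties are identified in section~\ref{sec:class}.

\section{On the Fixed Points of One-Parameter Groups}\label{sec:BB}

We call a curve of $L$-degree 1 a \emph{line}. A \emph{plane} is a
submanifold isomorphic to $\PP^2$ on which $L$ restricts to $\cO(1)$.

Let a torus $T$ act on $X$. The \emph{weights} at a fixed point $p$ are
the characters of $T$ on $T_pX$, and we put
$$
\mu(p):=-\frac1\iota\cdot(\text{sum of the weights at } p).
$$
Let $C$ be the closure of a 1-dimensional orbit, with fixed points $p$
and $q$, and let $a$ be the weight of its normalization at $p$. Then
\begin{equation}\label{eq:degree}
\mu(q)-\mu(p)=(L\cdot C)\,a.
\end{equation}

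Let $\lambda$ be a one-parameter subgroup of $T$ acting non-trivially;
we also view $\lambda$ as a linear form on characters. For a component
$F$ of $X^\lambda$, let $N^\pm(F)$ be the positive and the negative part
of its normal bundle, of rank $\nu^\pm(F)$. Let $X^+(F)$ and $X^-(F)$ be
the sets of points $x$ such that $\lambda(t)x$ tends to $F$ for $t\to0$
and $t\to\infty$, respectively. By \cite{BB73}, $X^\pm(F)$ is locally
closed and is an affine bundle over $F$, locally equivariantly
isomorphic to $N^\pm(F)$. Consequently
$b_i(X)=\sum_Fb_{i-2\nu^-(F)}(F)$. The unique components with $\nu^-=0$
and $\nu^+=0$ are the \emph{source} and the \emph{sink}. If the source
is a point $v$, then $X^+(v)\cong T_vX$ as $T$-varieties.

\begin{prop}\label{prop:BB}
Let $F_0$ be the source of $\lambda$.
\begin{enumerate}
\item If $\dim F_0>0$, then no component has $\nu^-=1$, and all regular
functions on $X^+(F_0)$ are constant. If $F_0$ is a curve, it is a
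smooth rational line. If it is a surface, it is a plane.
\item If $F_0$ is a point $v$, then exactly one component $F_1$ has
$\nu^-=1$. We have $N^-(F_1)\cong L|_{F_1}$, and the closures of the
non-trivial $\lambda$-orbits in $X^-(F_1)$ are lines through $v$. On
$X^T\setminus\{v\}$, the function $\lambda\circ\mu$ takes its minimum
along $F_1$.
\end{enumerate}
\end{prop}

This is essentially known, see \cite[sect.~2]{ORSW23} and
\cite[sect.~6]{Lin26}.

\begin{proof}
The number of components with $\nu^-=1$ is $1-b_2(F_0)$. In case (1) the
complement of $X^+(F_0)$ thus has codimension at least two. This gives
the claim on functions and shows that $L$ generates $\Pic(F_0)$. As $X$
dominates $F_0$, the latter is rationally connected, and (1) follows.

In case (2) the complement $D$ of $X^+(v)\cong\CC^4$ is the closure of
$X^+(F_1)$, and $\cO(D)\cong L$. It contains all fixed points except
$v$, whence the last assertion. Along $F_1$ it is smooth with normal
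bundle $N^-(F_1)$. A non-trivial orbit in $X^-(F_1)$ is not contained in
$D$. It therefore lies in $X^+(v)$, and its closure meets $D$ once and
transversally.
\end{proof}

We shall also use the localization formula \cite{AB84}: if $\CC^*$ acts
on a projective manifold $Y$ and $\gamma$ is an equivariant class, then
$$
\int_Y\gamma=\sum_F\int_F\frac{\gamma|_F}{e(N_F)},
$$
where $F$ runs through the fixed components and $e$ is the equivariant
\name{Euler} class. The left side vanishes if $\gamma$ has less than top
degree. We set the equivariant parameter equal to 1 and write $\ell$ for
the equivariant class $c_1(X)/\iota$.

\section{Actions of $SL_2$}\label{sec:SL2}

In this section $\iota\le2$, and $G=SL_2$ acts non-trivially on $X$.

\begin{prop}\label{prop:SL2}
We have $\iota=2$. Either $L^4=18$, or $L^4=16$ and the center of $G$
acts trivially on $X$ and on $L$.
\end{prop}

Let $H\cong\CC^*$ be the diagonal torus, so that the roots are $\pm2$.
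Let $U^\pm\subset B^\pm$ be the root groups and \name{Borel} groups,
$H'$ the normalizer of $H$, and $w\in H'\setminus H$. The irreducible
$G$-module of dimension $k+1$ is denoted by $R_k$. We apply
section~\ref{sec:BB} to $H$. Since $L$ has a unique $G$-linearization,
$\mu$ takes integer values. Embed $X\subset\PP(V)$ by a multiple of $L$.
A point $p\in X^H$ is then represented by a vector whose weight is a
positive multiple of $\mu(p)$.

As $G$ has no characters, every $G$-stable prime divisor is the zero set
of an invariant section of a power of $L$, and so contains all unstable
points. There are infinitely many such divisors because $\dim X>\dim G$.
Hence the unstable locus has codimension at least two. The first lemma
compares this with the dimension of the unstable strata, as in
\cite{Kir84}.

\begin{lem}\label{lem:unstable}
If $F$ is a component of $X^H$ with $\mu(F)<0$, then $U^+$ has no fixed
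point on $F$, so that 2 is a weight along $F$. Moreover,
$\nu^+(F)\ge3$.
\end{lem}

\begin{proof}
Let $V_-\subset V$ be the sum of the negative weight spaces. Then
$X^-(F)\subset\PP(V_-)$ consists of unstable points. The space $V_-$ is
$B^-$-stable and $V_-\cap wV_-=0$. By the \name{Bruhat} decomposition,
$V_-\cap gV_-=0$ for all $g\notin B^-$. Thus $U^+\times X^-(F)\to X$ is
injective. Its image is unstable and has dimension $5-\nu^+(F)$, which
must be at most 2.
\end{proof}

\begin{lem}\label{lem:config}
The set $X^H$ consists of $n\ge1$ isolated points with $\mu=0$ and
$\nu^\pm=2$, called the middle points, and of either
\begin{enumerate}
\item[(A)] a line $C$, which is the source, and the line $wC$, or
\item[(B)] four isolated points $p_0$, $p_1$, $wp_1$, $wp_0$, where
$p_0$ is the source, $\nu^-(p_1)=1$ and $\mu(p_1)<0$.
\end{enumerate}
\end{lem}

\begin{proof}
By lemma~\ref{lem:unstable} the source has dimension at most one, and
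any other component with $\mu<0$ is a point with $\nu^-=1$. Applying
$w$, we see that components with $\mu>0$ have $\nu^-\ge3$.

Suppose that the source is a point $p_0$ and that the component $F_1$ of
proposition~\ref{prop:BB} has $\mu(F_1)=0$. Let $-d$ be the negative
weight at $x\in F_1$. If $U^-$ moves $x$, then $d=2$. Otherwise $x$ is
represented by a lowest weight vector of weight zero and is $G$-fixed.
The $G$-module $T_xX$ has just one negative weight, so again $d\le2$. By
\eqref{eq:degree}, the weights at $p_0$ add up to $\iota d\le4$. This is
absurd, as they are positive and one of them is 2.

Proposition~\ref{prop:BB} now shows that the components with $\mu\ne0$
are as in (A) or (B), and that all others have $\nu^\pm\ge2$. Finally,
$n=b_4(X)\ge1$.
\end{proof}

Next we look at the quotient $q:X^{ss}\to Y$. We use that its fibers
through middle points are irreducible and that it cannot have two double
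fibers. For threefolds, irreducibility of fibers and coprimeness of
multiplicities are established in \cite[sects.~2 and 4]{Keb00}.

\begin{lem}\label{lem:middle}
There is an integer $m\ge1$ such that each middle point $x$ has weights
$\pm u_x,\pm m$ with $u_x\in\{1,2\}$. The value $u_x=1$ can occur only
if $m\in\{1,3\}$. If $m$ is odd, then $u_x=2$ for at most one $x$. All
middle points are fixed by $w$.
\end{lem}

\begin{proof}
A vector fixed by a maximal torus has a closed orbit. Hence $Gx$ is
closed in $X^{ss}$, the isotropy group $G_x$ is $H$, $G$ or $H'$, and
the slice theorem \cite{Lun73} applies.
\begin{description}
\item[$\boldsymbol{G_x=H}$] The slice has one positive and one negative
weight. The $q$-fiber through $x$ is induced from the union of the two
axes, and so consists of two divisors. The closure of one of them is the
zero set of an invariant section. This section vanishes at $x$, hence on
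the whole fiber, a contradiction.

\item[$\boldsymbol{G_x=G}$] Since no weight is zero, $T_xX$ is
$R_1\oplus R_1$ or $R_3$. The weights are $\pm1,\pm m$ with $m=1$ or
$3$, and the generic isotropy group has order $m$.

\item[$\boldsymbol{G_x=H'}$] The orbit has weights $\pm2$. The slice has
coordinates $y,z$ of weights $\pm m$ with $w(y,z)=(z,(-1)^my)$. The
generic isotropy group has order $2m$ if $m$ is even, and order $m$ if
$m$ is odd. In the odd case the invariants of the slice are generated by
$(yz)^2$, and the fiber through $x$ is double.
\end{description}
The order of the generic isotropy group of $X$ thus determines $m$. We
also see that $Y$ is a curve, so $Y\cong\PP^1$.

Let $m$ be odd and suppose that two middle points have $u_x=2$. They lie
in different fibers, because $G/H'$ has only one $H$-fixed point. A
suitable coordinate $\varphi$ on $Y$ then has a divisor of the form
$2E-2E'$ on $X$. Since $\Pic(X)$ has no torsion, $\varphi=\psi^2$. The
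function $\psi$ is invariant and is regular on
$q^{-1}(\{\varphi\ne\infty\})$. It is therefore a polynomial in
$\varphi$, which is impossible.
\end{proof}

Two consequences will be used below. If $m$ is even, then $-1\in G$ acts
trivially on $T_xX$, hence on $X$, and all weights at all fixed points
are even. If $m\ge3$, then the component of the fixed set of
$\ZZ_m\subset H$ through a middle point is a smooth $H'$-stable surface,
with weights $\pm m$ at that point. We call it an \emph{isotropy
surface}. Put
$$
\Sigma:=\sum_x\frac1{u_x^2m^2},\qquad
\Sigma':=\sum_x\frac{u_x^2+m^2}{u_x^2m^2},
$$
where $x$ runs through the middle points.

\begin{proof}[Proof of proposition~\ref{prop:SL2} in case (A)]
Let $r:=-\mu(C)$. The group $U^+$ generates a trivial subbundle of
weight 2 in the normal bundle of $C$. The quotient is a sum of line
bundles of weights $a,b>0$ and degrees $\alpha,\beta$. Thus
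\begin{equation}\label{eq:A1}
\iota=2+\alpha+\beta,\qquad \iota r=2+a+b.
\end{equation}
If $\xi$ is the class of a point of $C$, the equivariant \name{Chern}
roots of $T_X|_C$ are $2\xi$, $2$, $a+\alpha\xi$, $b+\beta\xi$, and
$\ell|_C=r+\xi$. Set $\sigma:=\alpha/a+\beta/b$. Localization of the
classes $1$, $\ell^2$, $\ell^4$ and $2\ch_2$ gives
\begin{gather*}
ab\,\Sigma=\sigma,\qquad 2r=r^2\sigma,\qquad ab\,L^4=4r^3-r^4\sigma,\\
2ab\,\Sigma'=(4+a^2+b^2)\sigma-2(a\alpha+b\beta).
\end{gather*}
Since $a\alpha+b\beta=(a+b)(\iota-2)-ab\sigma$, we obtain
\begin{equation}\label{eq:A2}
\sigma=\frac2r,\qquad\Sigma=\frac2{rab},\qquad L^4=\frac{2r^3}{ab},
\qquad \tau+m^2=2+(a+b)(r-1).
\end{equation}
Here $\tau:=\Sigma'/\Sigma-m^2\in[1,4]$ is a weighted mean of the
$u_x^2$.

\begin{description}
\item[$\boldsymbol{m=1}$] We have $(a+b)(r-1)\le3$, and
$\iota r\ge4$. This forces $r=\iota=2$ and $a=b=1$. But then
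$\sigma=\alpha+\beta=0$, contrary to \eqref{eq:A2}.

\item[$\boldsymbol{m=2}$] We have $(a+b)(r-1)=6$ with $a$ and $b$ even.
Hence $a+b=6$, $r=2$ and $\iota=4$, which is excluded.
\end{description}

Therefore $m\ge3$. The source of an isotropy surface can only be $C$, so
there is just one such surface $S$, and it contains all middle points.
Let $b$ be the weight normal to $C$ in $S$. Then $b=m$, because
$H/\ZZ_m$ acts faithfully on $S$. Localization of the class 1 on $S$
gives $n=-2\beta$.

\begin{description}
\item[some $\boldsymbol{u_x=1}$] Here $m=3$ and $\tau<4$, so that
$8\le(\iota r-2)(r-1)<11$. There is no solution with $\iota=1$. For
$\iota=2$ we find $r=3$, $a=1$ and $L^4=18$.

\item[all $\boldsymbol{u_x=2}$] Here $\Sigma=n/(4m^2)$, and
\eqref{eq:A2} yields $\beta=-4m/(ra)$ and $\alpha=(2a+4)/r$. By
\eqref{eq:A1}, $r-1=(a+4)(m-a)/(2a)$. The last equation of
\eqref{eq:A2} turns into
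$$
(4-a)\,m^2=a\,(a+2)^2.
$$
Its only solution in positive integers is $a=2$, $m=4$. Then $r=4$,
$\iota=2$ and $L^4=16$. As $m$ and $r$ are even, the center acts
trivially on $X$ and on $L$.\qedhere
\end{description}
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:SL2} in case (B)]
We show that this case does not occur. Write the weights at $p_0$ as
$2,a,b,c$ and those at $p_1$ as $-d,2,e,f$. For the line joining these
points, \eqref{eq:degree} reads $\iota d=a+b+c+d-e-f$. Hence
\begin{equation}\label{eq:B1}
d+e+f\ge a+b+c.
\end{equation}
Localization of $1$ and $2\ch_2$ gives
\begin{equation}\label{eq:B2}
\Sigma=\frac1{def}-\frac1{abc},\qquad
2\Sigma'=\frac{4+d^2+e^2+f^2}{def}-\frac{4+a^2+b^2+c^2}{abc}.
\end{equation}

A closed symplectic 8-manifold with a Hamiltonian circle action having
exactly five fixed points has the integral cohomology ring and the
\name{Chern} classes of $\PP^4$, see \cite{GS14,JT17}. Since
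$\iota\ne5$, we have $n\ge2$. By lemma~\ref{lem:middle}, either $m$ is
even, $d\ge2$ and $\Sigma\ge1/(2m^2)$, or $m\in\{1,3\}$ and
$\Sigma\ge5/(4m^2)$. In both cases $\Sigma<1/(def)$ implies $ef<m^2$.
This excludes $m=1$, and also $m=2$, where $e$ and $f$ are even. It
shows as well that $p_1$ is not the source of an isotropy surface.

So there is a single isotropy surface $S$, with source $p_0$. Let $b$
and $c$ be its weights there; they are multiples of $m$. All fixed
points of $S$ other than $p_0$ and $wp_0$ have weights of both signs.
Localization on $S$ therefore gives $2/(bc)\ge n/m^2$. Hence $n=2$ and
$b=c=m$.

\begin{description}
\item[$\boldsymbol{m=3}$] From $\Sigma\ge5/36$ we get
$def\le36a/(5a+4)$. On the other hand, $def\ge d+e+f-2\ge a+4$ by
\eqref{eq:B1}. Thus $5a^2-12a+16\le0$, which has no real solution.

\item[$\boldsymbol m$ even] The equations \eqref{eq:B2} become
$$
def=\frac{2am^2}{a+2}<2m^2,\qquad d^2+e^2+f^2=2a+2m^2.
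$$
Let $s:=d+e+f$. The inequality $(d-2)(e-2)(f-2)\ge0$ says that
$2(de+df+ef)\le def+4s-8$. It follows that $(s-2)^2<4m^2+2(a-2)$. But
$a\ge2$, and $s-2\ge2m+(a-2)$ by \eqref{eq:B1}. This is a
contradiction.\qedhere
\end{description}
\end{proof}

\section{Actions of 2-dimensional Tori}\label{sec:torus}

In this section $\iota\le2$, and $T=(\CC^*)^2$ acts faithfully on $X$.

\begin{prop}\label{prop:torus}
We have $\iota=2$ and $L^4=18$.
\end{prop}

Four lemmata will reduce the proof to a computation with the polygon
spanned by $\mu(X^T)$. Set $\kappa:=5-\iota\in\{3,4\}$.

Let $C$ be a smooth $T$-stable curve with exactly two fixed points $p$,
$q$ and with weight $a$ at $p$. Its normal bundle is a sum of $T$-stable
line bundles; we fix such a splitting. If a summand has degree $\alpha$
and weight $c$ at $p$, then it has weight $c-\alpha a$ at $q$. We call
these two weights \emph{partners}, and say that they have \emph{degree}
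$\alpha$ along $C$. Along a line the three degrees add up to $\iota-2$.
So if two of them are 1, the third is $1-\kappa$.

Suppose that a component $F$ of some $X^\lambda$ is a curve with
$\nu^-(F)=1$ on which $T$ acts non-trivially. Then the source of
$\lambda$ is a point $v$. We call $X^-(F)\cup\{v\}$ the \emph{cone} with
apex $v$ and base $F$. Its \emph{degree} is $\delta:=L\cdot F$, and its
\emph{sides} are the lines from $v$ to the two $T$-fixed points of $F$.
Let $a$, $a'$ be the weights of the sides at $v$, and $b$ the weight of
$F$ at the end of the first side. Then $a'=a+\delta b$.

\begin{lem}\label{lem:cone}
If the first side is smooth, then the partner of $b$ at $v$ is $b+ia$,
with degree $i\ge1$. If both sides are smooth and $\delta=1$, then the
cone is a plane and $i=1$.
\end{lem}

\begin{proof}
The first claim holds because $\lambda(b)=0$, while $\lambda$ is
positive on all weights at $v$.

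Let $\delta=1$. By proposition~\ref{prop:BB}, $X^-(F)$ is the total
space of $\cO_{\PP^1}(1)$, i.e.~the complement of a point in $\PP^2$.
Since $X^+(v)$ is affine, its embedding extends to an injective morphism
$\PP^2\to X$. This is immersive at the extra point, too, since the sides
are smooth and have different tangents. So the cone is a plane. It
defines a subbundle $\cO(1)$ in the normal bundle of the first side,
which projects non-trivially to a summand of weight $a'$ at $v$. That
summand has degree $\alpha\ge1$. Its other weight $a'-\alpha a$ cannot
be negative on $\lambda$, because $\nu^-(F)=1$. As
$\lambda(a')=\lambda(a)$, we get $\alpha=1$ and $a'-\alpha a=b$.
\end{proof}

\begin{lem}\label{lem:GKM}
The $T$-fixed points are isolated, and the weights at each of them are
pairwise linearly independent.
\end{lem}

The first steps of the proof have counterparts in
\cite[lemmas~3.3, 4.3 and 4.4]{Lin26}.

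\begin{proof}
Otherwise there are a primitive $\lambda$ and a component $\Pi$ of
$X^\lambda$ of dimension at least 2 on which $T$ acts non-trivially.

If $\Pi$ is a divisor, we may assume that its normal weight is $-1$.
Then a line of weight 1 joins it to the isolated source, and
\eqref{eq:degree} gives $\iota\ge5$. If $\Pi$ is a surface with
$\nu^\pm=1$, then both $N^\pm(\Pi)$ are isomorphic to $L|_\Pi$, and
$K_\Pi=(2-\iota)L|_\Pi$ is nef. But $\Pi$ is covered by rational curves.
So both cases are impossible, and we may assume that $\Pi$ is a plane
and is the source.

We claim that, whenever the source of a primitive one-parameter group is
a plane, both normal weights are 1. Since the action is faithful, it
suffices to show that they are equal. If they are not, the normal bundle
is $\cO(\alpha_1)\oplus\cO(\alpha_2)$. The graded pieces of the sheaf of
functions on the fibers of $X^+(\Pi)\to\Pi$ are then iterated extensions
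of line bundles, and these split on $\PP^2$. Both $\cO(-\alpha_j)$ occur
as summands of non-zero weight. By proposition~\ref{prop:BB} they have
no sections. Hence $\alpha_j\ge1$ and $\iota\ge5$, which proves the
claim. We refer to $\lambda(c)$ as the height of a character $c$.

\begin{description}
\item[$\boldsymbol T$ fixes a line $\boldsymbol{C\subset\Pi}$ pointwise]
Let $e$ be the weight normal to $C$ in $\Pi$, and let $a$, $c$ be the
weights normal to $\Pi$ along $C$. Both have height 1, so we may assume
that $c-a$ is a non-negative multiple of $e$. Choose $\lambda_1$ with
$\lambda_1(a)=0<\lambda_1(e)$. Its source contains $C$ and is not a
divisor, so it is a plane. By the claim $\lambda_1(c)=\lambda_1(e)$,
i.e.~$c=a+e$.

As $C$ is a line in both planes, the summands of its normal bundle with
weights $e$, $a$, $c$ are $\cO(1)$, $\cO(1)$, $\cO(1-\kappa)$. Take a
one-parameter group with source $C$. The functions of weight $-c$ on the
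fibers of $X^+(C)\to C$ form an extension of $\cO(\kappa-1)$ by
$\cO(-2)$. This bundle has \name{Euler} characteristic $\kappa-1>0$, and
hence a non-zero section. This contradicts proposition~\ref{prop:BB}.

\item[$\boldsymbol T$ has three fixed points on $\boldsymbol\Pi$] Call
them $v$, $o$, $v'$, with $\mu(o)$ between $\mu(v)$ and $\mu(v')$, and
put $e:=\mu(o)-\mu(v)$. Let $a,c$ and $b,b'$ be the weights normal to
$\Pi$ at $v$ and at $o$, ordered so that $c-a$ and $b'-b$ are
non-negative multiples of $e$.

Choose $\lambda_1$ as before. If $c=a$, its source would be a plane with
two different normal weights. Thus $c\ne a$, and the source is a line
from $v$ to a point $p$ with $\mu(p)=\mu(v)+a$. Define $p'$
symmetrically, starting from $v'$.

Next choose $\lambda_2$ with $\lambda_2(b)=0<\lambda_2(e)$. The only
negative weight at $o$ is $-e$, so the source is $v$. Surfaces with
$\nu^\pm=1$ have been excluded. Hence $b\ne b'$, and $b$ is tangent to
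the base of a cone with apex $v$. Its second side is a $T$-stable curve
of weight $e+\delta b$, which has height $\delta$. In
$X^+(v)\cong T_vX$ it must be the axis of $a$ or of $c$. So $\delta=1$.
Since $\lambda_2(a)<\lambda_2(c)$, the minimality in
proposition~\ref{prop:BB} shows that it is the axis of $a$. Thus
$b=a-e=\mu(p)-\mu(o)$, and by symmetry $b'=\mu(p')-\mu(o)$. Applying
\eqref{eq:degree} to the line from $v$ to $o$ gives
$b'=c+(\kappa-1)e$. Hence
\begin{equation}\label{eq:gap}
\mu(p')-\mu(p)=c-a+\kappa e.
\end{equation}

By lemma~\ref{lem:cone}, $e$ has degree 1 along the line from $v$ to
$p$. A one-parameter group with $\lambda_3(c)=0<\lambda_3(e)$ shows that
$c$ is tangent to the base of a cone with apex $p$. So $c$ has some
degree $i\ge1$ along that line. Three of the weights at $p$ are
therefore $-a$, $e-a$ and $c-ia$. The four heights at $p$ add up to
$2-\iota$, so they are
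$$
-1,\quad-1,\quad1-i,\quad3-\iota+i.
$$
Thus $p$ lies on a component of $X^\lambda$ with $\nu^+=1$, and so does
$p'\ne p$. There is only one such component $\Gamma$. It follows that
$i=1$ and that $\Gamma$ is a curve with normal weights $-1,-1,4-\iota$.

The cone over $\Gamma$ with apex at the sink is a component of the fixed
set of $\ZZ_{4-\iota}\subset\lambda(\CC^*)$, and so is smooth. It is the
total space of $L|_\Gamma$ with one point added. This forces
$L\cdot\Gamma=1$. Then $\mu(p')-\mu(p)=c-a$, contrary to
\eqref{eq:gap}.\qedhere
\end{description}
\end{proof}

By lemma~\ref{lem:GKM}, each weight $a$ at a fixed point $p$ is tangent
to a unique $T$-stable curve $C(p,a)$, and this curve is smooth. We call
a fixed point $v$ a \emph{vertex} if its weights lie in an open half
plane. Under $\mu$, these points correspond to the vertices of the
convex hull of $\mu(X^T)$. Let $a_1,\dots,a_4$ be the weights at $v$ in
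angular order. The curves $C(v,a_1)$ and $C(v,a_4)$ are sources, hence
lines. We call them \emph{edges}; they end at the neighboring vertices
$v'$ and $v''$. Let $h$ and $h'$ be linear forms which vanish on $a_1$
and $a_4$, respectively, and are positive on the other three weights.

Rotate $\lambda$ from $h$ to $h'$ through the one-parameter groups with
source $v$. The unique component with $\nu^-=1$ is then alternately a
point and a curve:
$$
v'=p_0,\ F_1,\ p_1,\ \dots,\ F_l,\ p_l=v''.
$$
We call this the \emph{chain} of $v$. The curve $F_j$ joins $p_{j-1}$ to
$p_j$ and is the base of the $j$th cone of $v$. We note three
properties.
\begin{itemize}
\item The function $h\circ\mu$ increases strictly along the chain.
Indeed, $\lambda$ is positive on $\mu(p_j)-\mu(p_{j-1})$ until it
vanishes there, as it turns by less than $\pi$.
\item The curve $F_1$ is tangent to the weight at $v'$ which is next to
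$-a_1$, since this weight is the next to change its sign.
\item The only vertices in the chain are $v'$ and $v''$. Indeed, if just
one weight at a vertex is negative, it is the weight of an edge.
\end{itemize}

Consider a cone of $v$ of degree $\delta\ge2$. Lemma~\ref{lem:cone},
applied to both sides, gives weights
$$
b+ia=\Bigl(i-\frac1\delta\Bigr)a+\frac1\delta a',\qquad
-b+i'a'=\frac1\delta a+\Bigl(i'-\frac1\delta\Bigr)a'
$$
at $v$, both strictly between $a$ and $a'$. They coincide if and only if
$\delta=2$ and $i=i'=1$; in this case we call the cone \emph{quadratic}.
Otherwise we call it \emph{wide}. Then $a$, $b+ia$, $-b+i'a'$, $a'$ are
the four weights at $v$ in angular order, and $l=1$. A cone which is not
wide has $i=i'=1$.

\begin{lem}\label{lem:corner}
Let $o$ be a fixed point on a $T$-stable plane $\Pi$, with tangent
weights $t_1,t_2$ and normal weights $n_1,n_2$. Assume that $t_2$ and
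$n_1$ have degree 1 along $C(o,t_1)$, and that $t_1$ and $n_2$ have
degree 1 along $C(o,t_2)$. Then $n_1-n_2\in\ZZ(t_1-t_2)$.
\end{lem}

\begin{proof}
The normal weights at the other two fixed points of $\Pi$ are
$$
\{n_1-t_1,\ n_2+(\kappa-1)t_1\}\quad\text{and}\quad
\{n_2-t_2,\ n_1+(\kappa-1)t_2\}.
$$
These points are joined by a line of weight $\pm(t_1-t_2)$, so the two
pairs agree modulo $\ZZ(t_1-t_2)$. As $\kappa\ne0$, the weight $n_1-t_1$
can only be congruent to $n_2-t_2$.
\end{proof}

\begin{lem}\label{lem:vertices}
Every fixed point is a vertex. In particular, each vertex is the apex of
exactly one cone.
\end{lem}

\begin{proof}
Suppose that $q$ is not a vertex. The weights at $q$ cut the plane of
one-parameter groups into eight sectors, on which $\nu^-(q)$ takes
values in $\{1,2,3\}$. Adjacent values differ by one and opposite values
add up to 4. So there are three consecutive sectors with values $1,2,1$.
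Let $y^\perp$, $u'^\perp$, $u^\perp$, $y'^\perp$ be their walls, in this
order. Then $u$ is the negative weight on the first sector and $u'$ on
the third. The curves $C(q,u)$ and $C(q,u')$ are lines, ending at the
corresponding sources $v$ and $v'$.

The line $C(q,u')$ is the base of a cone of $v$, which is a plane. Thus
the vertex $v'$ lies in the chain of $v$, and we may number this chain
so that $p_0=v'$ and $p_1=q$. Symmetrically, the chain of $v'$ begins
with $v$ and $q$. It follows that $u=-a_2$ and $u'=a_1-a_2$.

The second cone of $v$ has base $C(q,y)$. It is not wide, so $y$ has
degree 1 along $C(q,u)$. Likewise, $y'$ has degree 1 along $C(q,u')$. By
lemma~\ref{lem:corner}, $y'=y+ja_1$ for an integer $j$. The two
remaining weights at $v$ are the partners $y+a_2$ and
$y'-(\kappa-1)a_2$, and $h$ is larger on the first of them. If $\delta$
is the degree of the second cone, monotonicity along the chain gives
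$$
h(a_4)\ge h(a_2+\delta y)\ge h(a_2+y).
$$
Hence $a_4=y+a_2$, $\delta=1$, $p_2=v''$, and
\begin{equation}\label{eq:corner1}
a_3=a_4-\kappa a_2+ja_1.
\end{equation}

The second cone is thus a plane, with tangent weights $a_2,a_4$ at $v$.
Along $C(v,a_2)$ both $a_4$ and $a_1$ have degree 1. Along the edge
$C(v,a_4)$ the weight $a_2$ has degree 1, and its partner is the weight
at $v''$ next to the edge. The curve $C(v,a_3)$ is the base of a cone of
$v''$. If that cone were wide, the same weight at $v''$ would be the
partner of $a_3$. So it is not wide, and $a_3$ has degree 1 along the
edge. Now lemma~\ref{lem:corner} gives an integer $k$ with
\begin{equation}\label{eq:corner2}
a_3=a_1+k(a_4-a_2).
\end{equation}
Applying $h'$ to \eqref{eq:corner1} and $h$ to \eqref{eq:corner2} shows
that $j\ge1$ and $k\ge1$. The two equations imply
$$
(\kappa-k)a_2=(j-1)a_1-(k-1)a_4.
$$
Since $a_2$ lies strictly between $a_1$ and $a_4$, all three
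coefficients vanish. So $\kappa=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:torus}]
Consider an edge from $v$ to $v'$. Let $a_1,\dots,a_4$ and
$b_1,\dots,b_4$ be the weights at $v$ and $v'$ in angular order, with
$b_1=-a_1$. If $\delta$ and $\delta'$ are the degrees of the cones of
$v$ and $v'$, then
\begin{equation}\label{eq:edge}
a_4=a_1+\delta b_2,\qquad b_4=-a_1+\delta'a_2,\qquad
\sum a_j-\sum b_j=\iota a_1.
\end{equation}
Call the edge \emph{matched} if $a_2$ and $b_2$ are partners. If the
cone of a vertex is a plane, neither of its edges is matched. If it is
quadratic, exactly one is, and if it is wide, both are. Hence either
some cone is quadratic, or all cones are planes, or all cones are wide.

\begin{description}
\item[some cone is quadratic] Let $v$ be its apex and take the matched
edge. In the basis $a_1,b_2$ we have $a_2=(1,1)$, $a_4=(1,2)$ and
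$b_4=(\delta'-1,\delta')$, where $\delta'\ge2$. By \eqref{eq:edge},
$$
a_3+a_4-b_3-b_4=(\iota-3)a_1.
$$
If $\delta'=2$, then $b_4=a_4$. As $a_3$ lies between $a_1$ and $a_4$,
and $b_3$ between $-a_1$ and $a_4$, we get $\iota>3$.

If $\delta'\ge3$, the cone of $v'$ is wide and $b_3=i'b_4-a_2$. The
partner of $a_4$ has second coordinate 2, so it is $b_3$, and
$i'\delta'=3$. Then $b_3=a_4$, $b_4=(2,3)$ and $a_3=(\iota-1,3)$. For
$\iota\le2$ this vector does not lie between $a_1$ and $a_4$.

\item[all cones are planes] Number the vertices cyclically and let
$\mu_j$ be their images. The weights at the $j$th vertex are
$\mu_{j\pm1}-\mu_j$ and $\mu_{j\pm2}-\mu_j$. By the definition of $\mu$,
$$
\mu_{j-2}+\mu_{j-1}+(\iota-4)\mu_j+\mu_{j+1}+\mu_{j+2}=0.
$$
The sequence is periodic and non-zero. So there is a root of unity
$\zeta$ such that $\zeta+\zeta^{-1}$ is a zero of $z^2+z+\iota-6$. This
polynomial has discriminant 21 or 17. It is irreducible over $\mathbb Q$
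and has a zero below $-2$. But all conjugates of $\zeta+\zeta^{-1}$ lie
in $[-2,2]$.

\item[all cones are wide] To each edge attach the integer $k\ge2$ with
$a_2=b_2+(k-1)a_1$; it does not depend on the orientation. Let $k'$ and
$k''$ belong to the other edges at $v$ and at $v'$. Then
$\sum a_j=ka_1+k'a_4$ and $\sum b_j=-ka_1+k''b_4$. In the basis
$a_1,b_2$, the equations \eqref{eq:edge} give
\begin{equation}\label{eq:wide}
k'\delta=k''\delta'=:c,\qquad\iota=2k+k'+k''-(k-1)c.
\end{equation}
Since $k',k''\le c/2$, we have $1\le2k-(k-2)c$. If $k\ge3$, this leaves
only $k=3$ and $k'=\delta=2$. But then \eqref{eq:wide}, applied to the
other edge at $v$, yields $\iota\ge4+3+2-6=3$. Therefore $k=2$ for all
edges, and $\iota=8-2\delta$. Hence $\iota=2$, and all cones have
degree 3.
\end{description}

Only the last case remains. There $\mu(v)=-a_1-a_4=\mu(v')+\mu(v'')$, so
the polygon is a hexagon. Its vertices can be written as
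$\varepsilon_i-\varepsilon_j$, where
$\varepsilon_1+\varepsilon_2+\varepsilon_3=0$. For
$\{i,j,k\}=\{1,2,3\}$, the weights at $\varepsilon_i-\varepsilon_j$ are
$\varepsilon_j-\varepsilon_k$, $\varepsilon_j$, $-\varepsilon_i$ and
$\varepsilon_k-\varepsilon_i$. We localize $\ell^4$ with respect to a
one-parameter group on which the $\varepsilon_i$ are proportional to
$1,2,-3$, and find
\[
L^4=2\Bigl(\frac1{40}-\frac{256}{15}+\frac{625}{24}\Bigr)=18.\qedhere
\]
\end{proof}

\section{The Classification}\label{sec:class}

It remains to identify the varieties. We begin with genus 9. Let $W$ be
a 6-dimensional symplectic vector space, and let
$LG\subset\PP(\Lambda)$ be the Lagrangian Grassmannian, where
$\Lambda\cong\Lambda^*$ is the 14-dimensional summand of $\bigwedge^3W$.
We use the following facts.
\begin{itemize}
\item The \name{Mukai} fourfolds of genus 9 are the smooth transversal
sections $LG\cap\PP(E)$ with $\dim E=12$, see \cite{Muk89,BKM25}.
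\item Every isomorphism between two such sections is induced by an
element of $Sp(W)$ which maps one subspace to the other, see
\cite[prop.~4]{DM22}.
\item The dual variety of $LG$ is a quartic hypersurface, which does not
contain the sum of two vectors representing transversal Lagrangians, see
\cite{IR05}.
\end{itemize}

\begin{example}\label{ex:genus9}
Let $W=R_2\otimes\CC^2$, with the product of the invariant symmetric
form and an alternating form. Let $PGL_2$ act on the first factor. Then
$$
\Lambda=(R_4\otimes\CC^2)\oplus S^3\CC^2,
$$
and $PGL_2$ acts trivially on the second summand. For a pencil
$P\subset S^3\CC^2$ of binary cubics set $X_P:=LG\cap\PP(P^\perp)$. We
claim that $X_P$ is a smooth fourfold if and only if the line $\PP(P)$
meets the discriminant surface in exactly four distinct points. These
are the fourfolds of theorem~\ref{thm:SL2}.

\begin{description}
\item[Smoothness] A cube $x^3$ represents the Lagrangian
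$R_2\otimes x$. The dual quartic thus restricts to an invariant of
binary cubics which does not vanish at $x^3+y^3$, i.e.~to the
discriminant. Now $X_P$ is a smooth fourfold unless a hyperplane of the
pencil is tangent to $LG$ at a point of $X_P$. By biduality, a smooth
point of the quartic gives a hyperplane with a single point of tangency.
This point lies on $X_P$ if and only if $\PP(P)$ is tangent to the
quartic there. The singular points of the discriminant surface are the
cubes. The hyperplane of $x^3$ is tangent at all Lagrangians which meet
$R_2\otimes x$ in dimension at least 2. They form a set of positive
dimension, which meets $X_P$ if $x^3\in P$. The claim follows.

\item[The action] A smooth $X_P$ spans $\PP(P^\perp)$, and $P^\perp$
contains $R_4$. So $PGL_2$ acts non-trivially on $X_P$.

\item[Moduli] Up to coordinate changes in $\CC^2$, the pencils depend on
one parameter. The four points are the branch points of the triple cover
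$\PP^1\to\PP^1$ given by $P$, and their cross-ratio can be prescribed.
Up to order it is an invariant of $X_P$, by the second fact above.
\end{description}
\end{example}

\begin{proof}[Proof of theorems~\ref{thm:SL2} and \ref{thm:torus} for
$\iota\ge3$]
If $\iota\ge4$, then $X$ is $\PP^4$ or $Q^4$ by \cite{KO73}. If
$\iota=3$, then by \cite{Fuj90} either $X\cong W_5$, or $X$ is a
weighted complete intersection with $L^4\le4$. The latter have finite
automorphism groups \cite{PS19}. The groups $\Aut(\PP^4)$, $\Aut(Q^4)$
and $\Aut(W_5)$ all contain a subgroup isogenous to $GL_2$; for $W_5$
see \cite{PV99}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:torus} for $\iota\le2$]
By proposition~\ref{prop:torus}, a 2-dimensional torus can only act
faithfully if $X$ is a \name{Mukai} fourfold of genus 10. The result of
\cite{PZ18} quoted in the introduction finishes the proof.
\end{proof}

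\begin{proof}[Proof of theorem~\ref{thm:SL2} for $\iota\le2$]
The linear algebraic group $\Aut^0(X)$ is non-solvable if and only if
$G=SL_2$ acts non-trivially on $X$. This is the case for $V_{18}^s$ and
for the $X_P$. Conversely, let $G$ act non-trivially and apply
proposition~\ref{prop:SL2}. If $L^4=18$, then $X\cong V_{18}^s$ by
\cite{PZ18}.

If $L^4=16$, write $X=LG\cap\PP(E)$. The stabilizer of $E$ in $Sp(W)$
maps onto $\Aut(X)$. Since $G$ is semisimple and simply connected, its
action lifts to $W$. The center acts trivially on $E=H^0(X,L)^*$, so at
most two of the weights of $H$ on $\Lambda$ are odd. If
$\pm m_1,\pm m_2,\pm m_3$ are the weights on $W$, those on $\Lambda$ are
$\pm m_j$ and $\pm m_1\pm m_2\pm m_3$. Hence all $m_j$ are even.

The irreducible summands of $W$ thus have odd dimension. Because $W$ is
symplectic, each occurs with even multiplicity. It follows that
$W\cong R_2\otimes\CC^2$, as in example~\ref{ex:genus9}. The
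2-dimensional submodule $P:=E^\perp$ must lie in $S^3\CC^2$, and
$X=X_P$.
\end{proof}

\end{document}
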